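# Free energy and end-to-end exponents of non-directed polymers with a range penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torri and Wei studied simple random walk on $\mathbb Z^d$ weighted by $\exp\sum_{x\in R_N}(\beta_N\omega_x-h_N)$, where $R_N$ is the range and $\omega$ is heavy-tailed. They left open the free energy in part of their region $\mathsf R_5$, and the end-to-end exponent in $\mathsf R_4$ and $\mathsf R_5$. We solve these problems. Their predicted exponent is false at every point of $\mathsf R_4$, where the polymer is diffusive or superdiffusive. In $\mathsf R_5$ it is correct above an explicit line. Below that line there is a new phase, in which the polymer fills a ball whose distance from the origin is polynomially larger than its radius.

## 1. Introduction

### 1.1 The model

Let $d\ge2$ and let $S$ be simple random walk on $\mathbb Z^d$, with law $\mathbf P_x$ when started at $x$, and $\mathbf P=\mathbf P_0$. Put $R_n=\{S_0,\dots,S_n\}$, $R=R_N$ and $M_N=\max_{n\le N}|S_n|$. Let $(\omega_x)$ be i.i.d. with
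$$\mathbb P(\omega_0>t)\sim c_+t^{-\alpha},\qquad \mathbb P(\omega_0<-t)=O(t^{-\alpha}),\qquad c_+>0,\quad 0<\alpha<d,$$
and $\mathbb E\omega_0=0$ if $\alpha>1$. Write $\omega(A)=\sum_{x\in A}\omega_x$. For $\beta=\hat\beta N^{-\gamma}$ and $h=\hat hN^{-\zeta}$, with $\hat\beta,\hat h>0$, the polymer measure is
$$\mu^\omega(dS)=Z^{-1}e^{\beta\omega(R)-h|R|}\,\mathbf P(dS).$$
When $\beta=0$ we write $\mu^0$ and $Z^0$. "Whp" means with $\mathbb P$-probability tending to 1. A property holds *typically* if its $\mu^\omega$-probability tends to 1 in $\mathbb P$-probability.

Let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in the ball of unit volume, and set
$$\chi=\min_{w>0}\big(hw+N\lambda_dw^{-2/d}\big)=\frac{d+2}2\,h^{\frac2{d+2}}\Big(\frac{2\lambda_dN}d\Big)^{\frac d{d+2}}.$$
Let $V$ be the minimizer and $\lambda_*=\lambda_dV^{-2/d}$. Let $\rho\asymp N^{(1+\zeta)/(d+2)}$ be the radius of a ball of volume $V$. We write $B(z,L)=\{x\in\mathbb Z^d:|x-z|\le L\}$. Finally, put
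$$\gamma_c=\frac d\alpha-1+\min\Big\{\zeta,\Big(1-\frac d{2\alpha}\Big)_+\zeta\Big\}.$$
In the phase diagrams of Torri and Wei [TW, Figures 1 and 2],
$$\mathsf R_5=\{-1<\zeta<2/d,\ \gamma>\gamma_c\},\qquad \mathsf R_4=\{2/d<\zeta<1,\ \gamma>\gamma_c\}.$$

### 1.2 Previous results

For $\beta=0$ and fixed $h$, Donsker and Varadhan [DV] proved $\log Z^0\sim-\chi$. In that setting the range is asymptotically a ball of radius $\rho$ [Bol, BC, DFSX1, DFSX2]; see [Szn, Pov] for Brownian motion. The disordered model was analysed for $d=1$ in [BHTW, Bou], and for $d\ge2$ without an effective range penalty in [BTW].

For $d\ge2$ with both disorder and a penalty, the best results we know are those of [TW].

* In $\mathsf R_5$, $\log Z\sim-\chi$, except in the following region, which is left open:
$$\alpha>\tfrac d2,\qquad 0<\zeta<\tfrac2d,\qquad \gamma_c<\gamma\le\min\{\zeta+\tfrac d\alpha-1,\tfrac d{2\alpha}\}.$$
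* In $\mathsf R_4$, $\log Z\sim-h\mathbf E|R|$, and $|R|\sim\mathbf E|R|$ typically.
* The exponent $\xi$ in $M_N\approx N^\xi$ is predicted to be $\zeta/2$ in $\mathsf R_4$ and $(1+\zeta)/(d+2)$ in $\mathsf R_5$. Neither is proved [TW, §2.5, §6].

### 1.3 New results

**Theorem 1.** At every point of $\mathsf R_5$ there is $c>0$ such that whp $|\log Z+\chi|\le N^{-c}\chi$.

To locate the polymer, define
$$\gamma_*=\frac{(d-2)(1+\zeta)}{2(d+2)}+\min\{\zeta,\zeta/2\},\qquad L_*=\frac{\beta\rho^{d/2}}{\max(h,\sqrt h)}\asymp\rho\,N^{\gamma_*-\gamma}.$$

**Theorem 2.** Let $(\zeta,\gamma)\in\mathsf R_5$ and $\varepsilon>0$. There are $c,C>0$ such that, typically, some $z\in\mathbb Z^d$ satisfies $|R\,\triangle\,B(z,\rho)|\le N^{-c}\rho^d$ together with the following.

* (a) If $\gamma>\gamma_*$, then $R\subset B(z,(1+\varepsilon)\rho)$. In particular $M_N\asymp\rho$.
* (b) If $\gamma\le\gamma_*$, then $M_N\le CL_*\sqrt{\log N}$.
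* (c) If $\gamma<\gamma_*$, then $M_N\ge|z|\ge L_*/\log N$.

Hence, throughout $\mathsf R_5$, $M_N=N^{\xi+o(1)}$ with
$$\xi=\frac{1+\zeta}{d+2}+(\gamma_*-\gamma)_+.$$

Comparing $\gamma_*$ with $\gamma_c$ shows that phase (c) is nonempty exactly when $\alpha>2d(d-1)/(3d-4)$, which requires $d\ge3$. For example, $d=3$, $\alpha=2.9$, $\zeta=0$, $\gamma=1/20$ gives $\xi=1/4$, while the ball has radius of order $N^{1/5}$.

**Theorem 3.** Let $d\ge3$, $\zeta>2/d$ and $\gamma>d/\alpha-1$. (This includes all of $\mathsf R_4$.)

* (a) If $\gamma\ge d/(2\alpha)$, then $\|\mu^\omega-\mu^0\|_{TV}\to0$ in probability. Under $\mu^0$, and hence under $\mu^\omega$, $(S_{\lfloor tN\rfloor}/\sqrt N)_{t\le1}$ converges to Brownian motion with covariance $I/d$.
* (b) If $\gamma<d/(2\alpha)$, put $\xi=\alpha(1-\gamma)/(2\alpha-d)\in(\frac12,1)$. Then $M_N/N^\xi$ is tight in $(0,\infty)$ under $\mathbb E\mu^\omega$.

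Thus the exponent in $\mathsf R_4$ is always at least $1/2$, and never equals $\zeta/2$.

The proofs of Theorems 1 and 2 use only the bound $\mathbb P(|\omega_0|>t)\le Ct^{-\alpha}$, the centering, and, for (c), that $\omega_0$ is unbounded above. They therefore also cover Gaussian disorder for all $\gamma>\min\{\zeta,\zeta/2\}$. We do not treat the boundary lines of $\mathsf R_5$, nor the conjecture in [TW] that the ball has no holes.

**Method.** A correlation inequality (Lemma 4) turns the disorder into a Lipschitz perturbation of the range penalty. A path surgery that tolerates such perturbations (Proposition 12) then removes the parts of the path that leave the ball. The use of obstacles, Faber–Krahn stability and path switching goes back to [Szn, Bol, Pov, DFSX1, DFSX2]. Lemma 5 is a greedy lattice animal argument as in [CGGK]. Lemma 14 perturbs the law of the environment in the spirit of [Cha]. The crossover length $N^{1-\zeta/2}$ in Section 3 was proposed in [TW, §6]. Theorem 3 uses an induction on time; see [EK] for such an induction for another self-interacting walk.

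Throughout, $N$ is large, and $c,C$ are positive constants that do not depend on $N$.

## 2. Three lemmas

Given an integer $\ell\ge1$, tile $\mathbb Z^d$ by the cubes $\ell x+[0,\ell)^d$, and let $n_\ell(A)$ be the number of cubes meeting $A$. Call $x$ *heavy* if $|\omega_x|>\ell^{d/\alpha}$. Let $\mathcal H$ be generated by the positions and values of the heavy sites. Put
$$H(A)=\sum_{x\in A\text{ heavy}}|\omega_x|,\qquad \nu=\max_\pm\log\mathbb E\big[e^{\pm\beta\omega_0}\,\big|\,|\omega_0|\le\ell^{d/\alpha}\big],\qquad v(A)=\nu|A|+\beta H(A).$$
If $\ell=1$, we instead call every site heavy and set $\nu=0$. Write $v_x=v(\{x\})$. Given $\mathcal H$, the $\omega_x$ are independent and $\mathbb E[e^{\pm\beta\omega_x}|\mathcal H]\le e^{v_x}$.

For $b\ge2$ our assumptions give
$$|\mathbb E[\omega_0;|\omega_0|\le b]|\le Cb^{1-\alpha}\log b,\qquad \mathbb E[\omega_0^2;|\omega_0|\le b]\le C(1+b^{2-\alpha}\log b).\tag{1}$$
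So if $\ell\to\infty$ and $\beta\ell^{d/\alpha}$ is bounded, a Taylor expansion gives
$$\nu\le C\beta\ell^{d/\alpha}\big(\ell^{-d}\log\ell+\ell^{-2d/\alpha}\big).\tag{2}$$

**Lemma 4.** Let $Y=\sum_Aw_Ae^{\beta\omega(A)}$ be a finite sum over finite sets, with deterministic $w_A\ge0$ not all zero. Put $g(A)=\mathbb E[e^{\beta\omega(A)}/Y\mid\mathcal H]$. Then, for all finite $A,A'$,
$$e^{-v(A')}\le g(A\cup A')/g(A)\le e^{v(A')}.$$

*Proof.* It suffices to add one site $x\notin A$. Condition on $\mathcal H$ and on all the other variables. Then $Y=a+be^{\beta\omega_x}$ with $a,b\ge0$. So $1/Y$ is nonincreasing in $\omega_x$ and $e^{\beta\omega_x}/Y$ is nondecreasing. Chebyshev's correlation inequality gives
$$\mathbb E[e^{\beta\omega_x}/Y]\le\mathbb E[e^{\beta\omega_x}]\,\mathbb E[1/Y],\qquad \mathbb E[1/Y]\le\mathbb E[e^{-\beta\omega_x}]\,\mathbb E[e^{\beta\omega_x}/Y].\qquad\square$$

**Lemma 5.** Let $L\ge\ell$ and $w\ge C$. Outside an event of probability $Ce^{-w/2}$, every connected $A\ni0$ with $\ell n_\ell(A)\le L$ satisfies, for all $t>0$,
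$$\sum_{x\in A}|\omega_x|\mathbf 1\{\ell^{d/\alpha}<|\omega_x|\le t\}\le Cw\,(Lt^{1-\alpha/d}+t).\tag{3}$$
Outside an event of probability $Cw^{-\alpha}$, every such $A$ has $H(A)\le Cw^2L^{d/\alpha}$.

*Proof.* Let $r=2^i\ell\le L$. The $\ell$-cubes meeting $A$ can be toured in $2L/\ell$ steps. So $A$ is covered by a connected family of at most $CL/r$ cubes of side $r$, one of which contains 0. There are at most $e^{CL/r}$ such families. In each, the number of sites with $|\omega_x|>r^{d/\alpha}$ is binomial with mean at most $CL/r$. By Chernoff's bound, all these numbers are at most $wL/r$, except with probability $e^{-wL/(2r)}$. Sum this over $r$.

The sites with $r^{d/\alpha}<|\omega_x|\le(2r)^{d/\alpha}$ then contribute at most $CwLr^{d/\alpha-1}$. The geometric sum over $r<t^{\alpha/d}$ gives the first term in (3). At most $2w$ sites lie above the last level, which gives the second term.

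Finally, $A\subset[-2L,2L]^d$, and on that box $\max|\omega_x|\le wL^{d/\alpha}$ except with probability $Cw^{-\alpha}$. Take $t=wL^{d/\alpha}$. If $\ell=1$, the sites with $|\omega_x|\le1$ add at most $L$. $\square$

**Lemma 6.** Let $Q$ be a law on nearest-neighbour paths of length $n\le N$. Suppose that for all $t$ and all integers $r\ge1$,
$$Q\big(|S_u-S_t|_\infty<r\text{ for }t\le u\le(t+c_0r^2)\wedge n\ \big|\ S_0,\dots,S_t\big)\ge\tfrac12.\tag{4}$$
Let $\ell\le\sqrt N$. Then $\ell n_\ell(R_n)\le3^{d+1}N$, and
$$Q(\ell n_\ell(R_n)\ge L)\le e^{-cL^2/N}\qquad\text{for }L\ge CN/\ell.$$

Simple random walk satisfies (4) with $c_0=1/2$, by Kolmogorov's inequality.

*Proof.* Cut the path into stages, each ending when the walk has moved by $r$ in sup-norm. Let $I_r\le N/r$ be the number of completed stages. For $r\le\ell$, any $\lfloor\ell/r\rfloor$ consecutive stages meet at most $3^d$ cubes. Hence
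$$\ell n_\ell(R_n)\le3^d(\ell+2rI_r)\le3^{d+1}N.$$
Give an incomplete stage infinite duration. By (4), the duration $\sigma$ of each stage satisfies $Q[e^{-\sigma/r^2}\mid\text{past}]\le e^{-c}$. So $Q(I_r\ge j)\le e^{N/r^2-cj}$.

We may assume $L\le3^{d+1}N$. Take $r=\lceil AN/L\rceil$, with $A$ a large constant. Then $r\le 2AN/L\le\ell$ if $C\geq 2A$, and $\ell n_\ell(R_n)\ge L$ forces $I_r\ge cL/r$. This has probability at most $\exp(-(c'-1/A)L/r)\le e^{-c''L^2/N}$. $\square$

## 3. Energy bounds in $\mathsf R_5$

In Sections 3–6, $(\zeta,\gamma)\in\mathsf R_5$ and $\delta=(\gamma-\gamma_c)/3$. Choose $\ell$ and a cost per unit length $\kappa$ as follows.

* If $\zeta\le0$, take $\ell=1$ and $\kappa=h$.
* If $\zeta>0$, take $\ell=\lceil h^{-1/2}\rceil$ for $d\ge3$ and $\ell=\lceil(h^{-1}\log N)^{1/2}\rceil$ for $d=2$, and put $\kappa=1/\ell$.

Set $K(A)=\kappa\ell n_\ell(A)$. Since $-1<\zeta<2/d$, each of $\rho/\ell$, $\kappa\rho$, $h\rho^2$ and $\chi$ is at least $N^c$. Moreover
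$$\chi\asymp h\rho^d\asymp N/\rho^2,\qquad c\kappa\rho\le\chi\le N^{1-c}\min(\kappa,\kappa^2).$$
The condition $\gamma>\gamma_c$ enters only through the inequality
$$\beta L^{d/\alpha}\le N^{-2\delta}(\kappa L+L^2/N),\qquad 1\le L\le N\log^2N.\tag{5}$$
Indeed, up to factors $N^{o(1)}$, the ratio $\beta L^{d/\alpha}/(\kappa L+L^2/N)$ is largest at $L=\kappa N$ if $\zeta>0$ and $\alpha>d/2$, and at $L=N$ otherwise. There it equals $N^{\gamma_c-\gamma+o(1)}$.

By (2) and (5), $\nu\le N^{-\delta}h$. Apply Lemma 5 for dyadic $L$ with $w=(\log N)^{2/\alpha}$, and use (5). Whp,
$$v(A)\le N^{-\delta}\Big(h|A|+K(A')+\frac{K(A')^2}{\kappa^2N}\Big)\tag{6}$$
whenever $A\subset A'$, $A'$ is connected, $0\in A'$ and $K(A')\le\kappa N\log N$. This event is $\mathcal H$-measurable. **We work on it until the end of Section 6.**

**Lemma 7.** Let $T$ be the union of the ranges of $k$ independent simple random walks with given starting points and lengths. Then $\{K(T)\ge y,\ h|T|\le u\}$ has probability at most $Ce^{u+k-cy}$.

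*Proof.* If $\zeta\le0$, then $K(T)=h|T|$ and the claim is trivial. Let $\zeta>0$, so that $K=n_\ell$.

Let $\Upsilon$ be the number of sites a walk visits before it has moved by $\ell$ in sup-norm. By the law of large numbers for the range [DE], $|R_n|$ is of order $n$ for $d\ge3$ and $n/\log n$ for $d=2$. Together with (4), this gives $\mathbf P(h\Upsilon\ge c)\ge c$.

Colour the cubes by their index modulo 3, fix a colour, and run the walks one after another. At each first visit to a cube of that colour, count the sites visited before the walk has moved by $\ell$. If the walk ends first, extend it independently. The counts $\Upsilon_i$ are i.i.d. copies of $\Upsilon$, and they count disjoint sets. At most $k$ of them use an extension. So if $n$ cubes of this colour are visited,
$$h|T|\ge\sum_{i\le n}\min(1,h\Upsilon_i)-k.$$
Some colour has $n\ge3^{-d}y$. The exponential Markov inequality finishes the proof. $\square$

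**Lemma 8.** For $t\le N$ and $|y|\le\chi/\kappa$,
$$\mathbf E_y\exp\big(v(R_t)+cK(R_t)-\tfrac12h|R_t|\big)\le N^Ce^{\kappa|y|}.$$

*Proof.* Write $K=K(R_t)$ and $\tilde K=K+K^2/(\kappa^2N)$. Apply (6) with $A'$ the union of $R_t$ and a shortest path from 0 to $y$. This gives $v(R_t)\le CN^{-\delta}(h|R_t|+\tilde K+\kappa|y|)$. So it suffices to show $\mathbf E_ye^{c\tilde K-h|R_t|/4}\le N^C$ for small $c$.

If $\zeta\le0$, then $\tilde K\le Ch|R_t|$. If $\zeta>0$, sum over the at most $(N+1)^2$ values $(j,n)$ of $(K,|R_t|)$. For $j\le C\kappa^2N$, Lemma 7 bounds the probability by $\min(1,Ce^{hn-cj})\le (Ce^{hn-cj})^{1/4}$. For larger $j$, Lemma 6 bounds it by $e^{-cj^2/(\kappa^2N)}$. Each term is therefore bounded. $\square$

Call $S$ *tame* if $h|R|+K(R)\le C_0\chi$. For $C_0$ large, Lemma 8 and (6) give
$$\mathbf E[e^{v(R)-h|R|};\,S\text{ not tame}]\le e^{-2\chi},\qquad v(R)\le CN^{-\delta}\chi\ \text{ for tame }S.\tag{7}$$

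## 4. Free energy and shape

Let $P$ be the transition matrix of the walk and $\mathcal E(f)=\langle f,(I-P)f\rangle$. We use the quantitative Faber–Krahn inequality [BDV]. It says that if $\Omega\subset\mathbb R^d$ is open with finite volume, and $\lambda(\Omega)$ is the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in $\Omega$, then
$$|\Omega|^{2/d}\lambda(\Omega)-\lambda_d\ge c\inf_B\big(|\Omega\triangle B|/|\Omega|\big)^2,$$
where $B$ ranges over balls of volume $|\Omega|$.

**Lemma 9.** Let $f$ be finitely supported on $\mathbb Z^d$ with $\|f\|_2=1$. Let $|A|\le w$, and suppose $\mathcal E(f)+\sum_{x\notin A}f(x)^2\le\eta^3$ with $\eta$ small. Then $\mathcal E(f)\ge(1-C\eta)\lambda_dw^{-2/d}$. If also $\mathcal E(f)\le(1+\eta)\lambda_dw^{-2/d}$, then $\bar A=A+[0,1)^d$ differs from some ball of volume $w$ by volume at most $C\sqrt\eta\,w$.

*Proof.* Let $F$ be the multilinear interpolation of $|f|$. By convexity, $\frac1{2d}\int|\nabla F|^2\le\mathcal E(f)$. Also $\|F-|f|(\lfloor\cdot\rfloor)\|_2^2\le C\mathcal E(f)$. Hence $\int_{\bar A^c}F^2\le C\eta^3$ and $\|F\|_{L^2(\bar A)}\ge1-C\eta$.

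Put $\Omega=\{F>\eta w^{-1/2}\}$. Then $|\Omega\setminus\bar A|\le C\eta w$. The test function $(F-\eta w^{-1/2})_+$ has norm at least $1-C\eta$, so $\lambda(\Omega)\le(1+C\eta)\mathcal E(f)$. The Faber–Krahn inequality gives the first claim. Under the additional hypothesis it also gives $|\Omega|\ge(1-C\eta)w$. Hence $|\Omega\triangle\bar A|\le C\eta w$ and $|\Omega|^{2/d}\lambda(\Omega)-\lambda_d\le C\eta$, and the second claim follows from [BDV]. $\square$

### 4.1 Obstacles and the proof of Theorem 1

Fix $a>0$ so small that $r=\lceil(N^a/h)^{1/d}\rceil$ satisfies $r^d\le N^{-2a}\rho^2$. Let $\eta=N^{-b}$, with $b>0$ so small that
$$\eta^3\ge\max\{N^{-a/6},\ N^{-\delta},\ 1/\rho,\ (\log N)/\chi\}.$$
Let $\Lambda$ be the union of the $r$-cubes meeting $[-N,N]^d$. Under a law $\mathsf Q$, let each $x\in\Lambda$ belong to a random set $D$ independently with probability $e^{-h-v_x}$. Sites outside $D$ are *obstacles*. For an event $E$ concerning $(S,D)$, define
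$$Z(E)=\mathbf E\otimes\mathsf Q\big[e^{\beta\omega(R)+v(R)};\,R\subset D,\ E\big].$$
Then $\mu^\omega(E)=Z(E)/Z$ extends the polymer measure to pairs $(S,D)$.

Let $P_D$ be the restriction of $P$ to $D$. Let $\theta$ be its top eigenvalue and $\phi\ge0$ a corresponding unit eigenvector. The spectrum is symmetric, so $\mathbf P(R\subset D)\le N^C\theta^N$.

Let $W$ be the union of the $r$-cubes contained in $D$. Every other cube contains an obstacle, and effective resistances within a cube are at most $C\log(2r)$. So for $f$ supported in $D$,
$$\sum_{x\notin W}f(x)^2\le Cr^d\log N\;\mathcal E(f)\le N^{-a}\rho^2\,\mathcal E(f).$$
For such $f$ with $\|f\|_2=1$, Lemma 9 yields
$$\mathcal E(f)\ge\min\big\{N^{a/2}\rho^{-2},\ (1-C\eta^3)\lambda_d|W\cap\operatorname{supp}f|^{-2/d}\big\}.\tag{8}$$
Counting the possible sets $W$ gives
$$\mathsf Q(|W|=w)\le(|\Lambda|e^{-hr^d})^{w/r^d}\le e^{-(1-\eta^3)hw}.\tag{9}$$
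Applying (8) to $\phi$, we obtain
$$\mathsf Q[\theta^N;|W|=w]\le\exp\big(-(1-C\eta^3)\min\{hw+N\lambda_dw^{-2/d},\,3\chi\}\big).\tag{10}$$

The same argument with $v\equiv0$ gives $\log Z^0\le-\chi+C\eta^3\chi$. For the converse, let $B=B(0,\rho)$. Using the continuum eigenfunction as a test function, the top eigenvalue $\theta_B$ of $P_B$ is at least $1-(1+C/\rho)\lambda_*$. Its nonnegative unit eigenvector is bounded by 1, so translation invariance gives
$$|B|\,Z^0\ge e^{-h|B|}\langle1,P_B^N1\rangle\ge e^{-h|B|}\theta_B^N.$$
Thus $\log Z^0=-\chi+O(\eta^3\chi)$.

This estimate is uniform when $h$ is replaced by $(1+s)h$ with $|s|\le\frac12$. That change replaces $\chi$ by $\chi+shV+O(s^2\chi)$. The exponential Markov inequality with $s=\pm c\eta$ therefore gives
$$\mathbf E\big[e^{-h|R|};\ \big||R|-V\big|>\eta V\big]\le e^{-(1+c\eta^2)\chi}.\tag{11}$$

Now put $Z^\pm=\mathbf Ee^{\pm v(R)-h|R|}$. By (7), $\log Z^\pm=-\chi+O(\eta^3\chi)$. Clearly $\mathbb E[Z|\mathcal H]\le Z^+$. Lemma 4 with $Y=Z$ gives
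$$1=\mathbf E[e^{-h|R|}g(R)]\ge g(\emptyset)Z^-=\mathbb E[1/Z\mid\mathcal H]\,Z^-.$$
By Markov's inequality, whp $Z^-/N\le Z\le NZ^+$. Hence whp
$$\log Z=-\chi+O(\eta^3\chi),\tag{12}$$
which proves Theorem 1. $\square$

### 4.2 Typical configurations

Call $D$ *regular* if $\big||W|-V\big|\le\eta V$ and $1-\theta\le(1+2\eta)\lambda_*$. Put
$$c_1=\tfrac13(2^{2/d}-1),\qquad J=\lceil3/\delta\rceil,\qquad s_j=(\log N)^{j+1},\qquad U_j=\{x\in D:\phi(x)\le e^{-s_j}\}.$$

**Lemma 10.** For regular $D$ there is a centre $z=z(D)\in\mathbb Z^d$ with the following properties.

1. $|W\triangle B(z,\rho)|\le C\sqrt\eta\,V$.
2. The eigenvalues $\pm\theta$ of $P_D$ are simple. All others have modulus at most $\theta_2:=e^{-(1+2c_1)\lambda_*}$.
3. For fixed $\varepsilon>0$, $D\setminus B(z,(1+\varepsilon)\rho)\subset U_{J+1}$.
4. $\|P_{U_1}\|\le e^{-(1+c_1)\lambda_*}$, and $\mathbf P(R\subset D,\ \#\{n\le N:S_n\in U_1\}>N/2)\le\theta^Ne^{-c\chi}$.

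*Proof.* (1) Apply Lemma 9 to $\phi$ and $W$, with $w=(1+\eta)V$ and parameter $C\eta$.

(2) Let $f\perp\phi$ be an eigenvector with eigenvalue $\theta'>0$. If $f$ changes sign, then $P_Df^\pm\ge\theta'f^\pm$. Otherwise $f$ and $\phi$ have disjoint supports. In both cases there are two disjointly supported unit vectors with $\mathcal E\le1-\theta'$. The support of one of them contains at most half of $W$. By (8), $1-\theta'\ge(2^{2/d}-o(1))\lambda_*$.

(3) By part 1 and (8), $\|P_{D\setminus B(z,\rho)}\|\le1-c\eta^{-1/d}\rho^{-2}$. Take $t=\lfloor\eta^{1/(2d)}\rho^2\rfloor$. We have $\phi(x)=\theta^{-t}P_D^t\phi(x)\le2\mathbf P_x(R_t\subset D)$. For $|x-z|>(1+\varepsilon)\rho$, split according to whether the walk reaches $B(z,\rho)$:
$$\phi(x)\le Ce^{-c\varepsilon^2\rho^2/t}+N^Ce^{-c\eta^{-1/d}t/\rho^2}\le e^{-N^c}.$$

(4) Let $\Pi$ be the projection onto the eigenvectors $\phi$ and $(-1)^{|x|_1}\phi$. Then $\|\mathbf 1_{U_1}\Pi\|\le N^Ce^{-s_1}=o(1/N)$, so part 2 gives the first claim. Let $M$ be multiplication by $\exp(c_1\lambda_*\mathbf 1_{U_1}/2)$. Then $M=\Pi+\Pi^\perp M\Pi^\perp+o(1/N)$ in norm, and hence
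$$\|MP_DM\|\le\max(\theta,e^{c_1\lambda_*}\theta_2)+o(1/N)=\theta+o(1/N).$$
Therefore $\mathbf E[e^{c_1\lambda_*\#\{n\le N:S_n\in U_1\}};R\subset D]\le N^C\theta^N$. Apply Markov's inequality. $\square$

The eigenvalue equation and the symmetry of $P_D$ give
$$P_D^t(x,y)\le\theta^t\phi(y)/\phi(x).\tag{13}$$
A *$j$-excursion* is the piece of $S$ on a maximal time interval spent in $U_j$. Unless it starts at time 0, its starting point $x$ has a neighbour in $D\setminus U_j$, so $\phi(x)\ge e^{-s_j}/(2d)$. For such $x$, (13) gives
$$\mathbf P_x(\text{reach }U_{j+1}\text{ within }N\text{ steps without leaving }D)\le N^Ce^{s_j-s_{j+1}}.\tag{14}$$

Let $G_z$ be the event that all of the following hold:

* $S$ is tame, and $D$ is regular with centre $z$;
* $|R\triangle W|\le3\eta V$;
* $S$ is in $U_1$ at no more than $N/2$ times;
* for each $1\le j\le J$, at most $5\chi/s_{j+1}$ of the $j$-excursions visit $U_{j+1}$.

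**Lemma 11.** Typically $\bigcup_zG_z$ holds. On $G_z$ we have $|R\triangle B(z,\rho)|\le C\sqrt\eta\,V$ and $|z|\le C\chi/\kappa$.

*Proof.* Suppose $\mathbf P\otimes\mathsf Q(R\subset D,E)\le e^{-(1+c\eta^2)\chi}$. By (7), $\mathbb E[Z(E)|\mathcal H]\le e^{-(1+c'\eta^2)\chi}$. So by (12), $E$ typically fails. The same holds for non-tame paths.

This criterion excludes the following events.

* The event $\big||W|-V\big|>\eta V$, by (10).
* The other irregular $D$, by (9) and $hV=\frac2dN\lambda_*\le N\lambda_*$.
* The event $\big||R|-V\big|>\eta V$, by (11).
* Too much time in $U_1$, by Lemma 10(4) and (10).
* Too many excursions visiting $U_{j+1}$. By (14), the Markov property and a union bound over time intervals, staying in $D$ and making $k+1$ such excursions has probability at most $e^{-ks_{j+1}/2}$.

Under $\mu^\omega$, given $S$, the sites outside $R$ lie in $D$ independently with probability at most $e^{-h}$. So typically every cube of $W$ has at most $h^{-1}\log^2N\le\eta^3r^d$ unvisited sites. With the bounds on $|R|$ and $|W|$, this gives $|R\triangle W|\le3\eta V$.

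The last two claims follow from Lemma 10(1) and $M_N\le CK(R)/\kappa$. $\square$

## 5. The surgery

Define a local partition function
$$Y_z=\sum_x\mathbf E_x\big[e^{\beta\omega(R)-h|R|};\,R\subset B(z,2\rho)\big].$$

**Proposition 12.** Fix $\varepsilon\in(0,\frac13)$. There is $c>0$ such that, for all $z$ and all $L\ge(1+3\varepsilon)\rho$,
$$\mathbb E\big[Z\big(G_z,\ R\not\subset B(z,L)\big)/Y_z\ \big|\ \mathcal H\big]\le e^{-c\kappa L}.$$

*Proof.* Write $E=G_z\cap\{R\not\subset B(z,L)\}$ and $B_i=B(z,(1+i\varepsilon)\rho)$. For a path or family of paths $\pi$, let $p(\pi)=(2d)^{-\text{number of steps}}$. Put $g(A)=e^{v(A)}\mathbb E[e^{\beta\omega(A)}/Y_z\mid\mathcal H]$. By Lemma 4,
$$g(A)\le g(A\cup A')\le g(A)e^{2v(A')}.\tag{15}$$
We must bound $\Xi=\mathbf E\otimes\mathsf Q[g(R);R\subset D,E]$. By the definition of $Y_z$,
$$\sum_{S'}p(S')\,g(R')\,\mathsf Q(R'\subset D)\le1,\tag{16}$$
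where $S'$ runs over all $N$-step paths with range $R'\subset B(z,2\rho)$. We transform each $(S,D)\in E$ with $R\subset D$ into a family of such paths.

**Step 1: selecting excursions.** Let $\Gamma_j$ be the union of the connected components of $R\cap U_j$ that are not contained in $B_2$. These sets decrease in $j$. By Lemma 10(3), $\Gamma_{J+1}\supset R\setminus B_2\ne\emptyset$. Since $|\Gamma_1|\le N+1$, there is a first $j\le J$ with
$$|\Gamma_j|\le N^{\delta/2}n,\qquad n:=|\Gamma_{j+1}|.$$
Select the $j$-excursions that visit $\Gamma_{j+1}$. Let $k\ge1$ be their number, $t_0$ their total number of steps, and $T$ the union of their ranges. Then $\Gamma_{j+1}\subset T\subset\Gamma_j$ and $k\le5\chi/s_{j+1}$.

Every component of $T$ contains a site outside $B_2$. It also contains a neighbour of $D\setminus U_j\subset B_1$. So every connected cluster of $\ell$-cubes meeting $T$ has at least $c\rho/\ell$ cubes, and can be joined to $z$ by $C\rho/\ell$ cubes. Also $0\in B_2\cup T$. Hence $T$ lies in a connected set $A'\ni0$ with $K(A')\le CK(T)\le C\chi$. By (6),
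$$v(T)\le CN^{-\delta}\big(N^{\delta/2}hn+K(T)\big).\tag{17}$$

**Step 2: freeing time.** Let $\tau=\lceil C_1\rho^2s_j\rceil$, with $C_1$ so large that $(\theta_2/\theta)^\tau\le e^{-3s_j}$. Put $m=(k+1)(\tau+1)$. Then $m\le CN/\log N$.

At least $N/2$ times are spent outside $U_1$. Marking every $m$-th one produces at least $N/(3m)$ disjoint open time intervals between consecutive marks. Give each interval the score
$$\frac{\text{length}}N+\frac{v(\text{sites first visited during the interval})}\chi.$$
By (7), the scores sum to at most 2. Call the first interval of minimal score the *window*. Its length lies in $[m,6m]$. The sites first visited during it have total $v$-mass at most $6m\chi/N\le Cks_j$.

Delete the times in the window and in the selected excursions. Let $\sigma$ be the family of remaining pieces. Let $\pi$ be the family of deleted pieces, consisting of the $k$ excursions and at most $k+1$ other stretches of the window. Then $p(S)\le p(\sigma)p(\pi)$.

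A site of $R$ missed by $\sigma$ lies in $T$ or is first visited during the window. So, by (15), every set $R'$ containing the sites of $\sigma$ satisfies
$$g(R)\le g(R')\,e^{2v(T)+Cks_j}.\tag{18}$$

**Step 3: filling the gaps.** The deletion leaves at most $k+1$ gaps. Their total duration $t$ satisfies $m\le t\le t_0+2k+6m$. Every endpoint of $\sigma$ adjacent to a gap lies in $D\setminus U_j$.

Give each gap except the last a new duration $\tau$ or $\tau+1$, preserving its parity. Give the remaining time to the last gap. Its new duration is also at least $\tau$ and has its original parity.

A *filling* $\pi'$ consists of paths in $D\setminus U_{j+1}$, of these new durations, that close the gaps. A gap at either end of $S$ has a free outer endpoint. Together, $\sigma$ and $\pi'$ form an $N$-step path $S'$ with
$$R'\subset D\cap B_2,\qquad R'\cap\Gamma_{j+1}=\emptyset.\tag{19}$$

Let $x,y\in D\setminus U_j$, and let $u\in[\tau,N]$ have the parity of $|x-y|_1$. By Lemma 10(2), $P_D^u(x,y)\ge2\theta^u\phi(x)\phi(y)-\theta_2^u$. By (13), the paths that visit $U_{j+1}$ contribute at most $N^C\theta^ue^{2s_j-2s_{j+1}}$. So the remaining paths have weight at least $\theta^ue^{-2s_j}$.

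The same lower bound holds with a free endpoint, because $D\setminus U_j$ contains sites of both parities: a maximizer of $\phi$ and one of its neighbours. Since $m\lambda_*\le Cks_j$, we obtain
$$\sum_{\pi'}p(\pi')\ge\exp\big(-(1+3\eta)\lambda_*t_0-Cks_j\big).\tag{20}$$

**Step 4: reversing the summation.** The *skeleton* of $(S,D)$ records $j$, $k$, $n$, the value $K_0=K(T)$, the time intervals of the window and of the selected excursions, and the starting points of the deleted pieces. For given $k$ there are at most $N^{Ck}$ skeletons. Given the skeleton, $S'$ determines $\sigma$ and $\pi'$.

By (17), (18) and (20), one skeleton contributes to $\Xi$ at most
$$e^{(1+3\eta)\lambda_*t_0+Cks_j+CN^{-\delta/2}hn+CN^{-\delta}K_0}\sum_{S'}p(S')\,g(R')\,\mathsf Q(R'\subset D)\,q(S').\tag{21}$$
Here $q(S')$ is defined as follows. Sample $D$ from $\mathsf Q(\cdot\mid R'\subset D)$. Independently, sample $\pi$ as independent simple random walks with the recorded starting points and lengths. Then $q(S')$ is the probability that $\sigma$ and $\pi$ form a path $S$ from 0 in $D$, that $(S,D)\in E$ has the given skeleton, and that $\pi'$ is one of its fillings.

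**Step 5: five bounds on $q=q(S')$.**

1. $q\le e^{-hn}$. By (19), at least $n$ sites of $T$ lie outside $R'$, and all of them must lie in $D$. Condition on $\pi$.
2. $q\le N^{Ck}e^{-(1+c_1)\lambda_*t_0}$. The excursions stay in $U_1$. Condition on $D$ and use Lemma 10(4).
3. $q\le e^{-(k-1)s_{j+1}/2}$. Condition on $D$ and use (14).
4. $q\le N^Ce^{hn-c\kappa L}$. Some selected excursion contains a subpath outside $B_2$ of diameter at least $cL$. Its range lies in $\Gamma_{j+1}$, so it has at most $n$ sites, and it has $K\ge c\kappa L$. Use Lemma 7 and a union bound over the time interval.
5. $q\le Ce^{k+N^{\delta/2}hn-cK_0}$. Apply Lemma 7 to $T$.

Fix $w>0$ with $(1-4w)(1+c_1)>1$, and let $w'=C'N^{-\delta}$ with $C'$ large. Take the geometric mean of the five bounds, with respective weights $2w-w'$, $1-4w$, $w$, $w$, $w'$. After inserting it in (21), the coefficients of $t_0$, $hn$ and $K_0$ in the exponent are all negative. By (16), the skeleton contributes at most
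$$\exp\big(Cks_j-w(k-1)s_{j+1}/2-cw\kappa L\big).$$
Since $s_{j+1}=s_j\log N$, summing over skeletons gives $\Xi\le e^{Cs_J-cw\kappa L}$. Finally, $\kappa L\ge\kappa\rho\ge N^c$ absorbs the term $Cs_J$. $\square$

Only polynomially many $z$ and sets $B(z,L)$ matter. So Markov's inequality shows that whp, simultaneously for all $z$ and all $L\ge(1+3\varepsilon)\rho$,
$$Z\big(G_z,\ R\not\subset B(z,L)\big)\le e^{-c\kappa L}Y_z,\qquad\text{and hence}\qquad Z(G_z)\le2Y_z.\tag{22}$$

## 6. Proof of Theorem 2

The statement on $|R\triangle B(z,\rho)|$ is Lemma 11. It implies $M_N\ge(1-o(1))\rho$. It also implies $M_N\ge|z|$, since at least half of $B(z,\rho)$ lies at distance at least $|z|$ from 0.

### 6.1 Parts (a) and (b)

We claim that whp, for all $|z|\le C\chi/\kappa$,
$$\log(Y_z/Z)\le C\beta\rho^{d/2}\sqrt{\log N}+N^{-c}\kappa(\rho+|z|).\tag{23}$$
Put $F_x=\log\mathbf E_x[e^{\beta\omega(R)-h|R|};R\subset B(x,4\rho)]$. Then $F_0\le\log Z$ and $Y_z\le\sum_{x\in B(z,2\rho)}e^{F_x}$.

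For $L=2^i\rho\le C\chi/\kappa$, let $b_L=(L^d\log^2N)^{1/\alpha}$. Whp, for all these $L$, we have $|\omega_x|\le b_L$ on $B(0,7L)$. So for $|x|\le3L$ we may compute $F_x$ in the environment truncated at $b_L$.

In that environment the $F_x$ have a common mean. Each depends on at most $C\rho^d$ independent variables and is $\beta$-Lipschitz in each. Its martingale increments are thus bounded by $2\beta b_L$. By (1), their conditional variances sum to at most $C\beta^2(\rho^d+b_L^2)$. Bernstein's inequality for martingales and a union bound give, whp,
$$\max_{|x|\le3L}|F_x-F_0|\le C\beta\big(\rho^{d/2}\sqrt{\log N}+b_L\log N\big)\quad\text{for all these }L.$$
Since $L\le\kappa N$, (5) gives $\beta b_L\log N\le N^{-\delta}\kappa L$. This proves (23).

In case (a), take $L_0=(1+3\varepsilon)\rho$. In case (b), where $d\ge3$ and $\kappa\asymp\max(h,\sqrt h)$, take $L_0=C_2L_*\sqrt{\log N}$ with $C_2$ large. In both cases the first term of (23) is at most a small multiple of $\kappa L_0$.

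Since $0\in R$, the event $R\not\subset B(z,L_0)$ implies $R\not\subset B(z,\max(L_0,|z|-1))$. So (22) and (23) give
$$\mu^\omega\big(G_z,\ R\not\subset B(z,L_0)\big)\le e^{-c\kappa\rho}.$$
Summing over $z$, typically $R\subset B(z,L_0)$, and so $M_N\le2L_0$. As $\varepsilon$ is arbitrary, this proves (a) and (b).

### 6.2 Part (c)

Now $d\ge3$, $L_*\ge N^c\rho$ and $\kappa L_*\asymp\beta\rho^{d/2}$. By (5), $\beta\le\kappa$. Hence $\kappa L_*\le C\kappa\rho^{d/2}\le N^{-c}\chi$.

The next lemma bounds the cost of reaching a distant ball.

**Lemma 13.** Let $\rho\le L\le L_*$. Whp, $Y_z\le e^{C\kappa L}Z$ for all $|z|\le L$.

*Proof.* Put $g(A)=e^{-h|A|}\mathbb E[e^{\beta\omega(A)}/Z\mid\mathcal H]$. Then $\mathbf Eg(R)=1$, and Lemma 4 gives
$$e^{-h|A'|-v(A')}\le g(A\cup A')/g(A)\le e^{v(A')}.$$
Fix $x\in B(z,2\rho)$. Choose $t\in\{\lceil6dL\ell\rceil,\lceil6dL\ell\rceil+1\}$ with the parity of $|x|_1$. Then $t\le N$ and $ht\le C\kappa L$. Lemma 8 gives $\mathbf E_ye^{v(R_t)}\le e^{C\kappa L}$ for $|y|\le3L$. The Gaussian lower bound for simple random walk gives $\mathbf P(S_t=x)\ge e^{-C\kappa L}$. By Cauchy–Schwarz, $\mathbf E[e^{-v(R_t)};S_t=x]\ge e^{-C\kappa L}$.

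Let $\Xi_x=\mathbf E_x[g(R_{N-t});R_{N-t}\subset B(z,2\rho)]$. Adding an initial piece from 0 to $x$ shows that
$$1=\mathbf Eg(R)\ge\Xi_x\,e^{-h(t+1)}\,\mathbf E[e^{-v(R_t)};S_t=x].$$
So $\Xi_x\le e^{C\kappa L}$. Removing the last $t$ steps shows that
$$\mathbb E[Y_z/Z\mid\mathcal H]\le\sum_x\Xi_x\max_{|y|\le3L}\mathbf E_ye^{v(R_t)}\le e^{C\kappa L}.$$
Markov's inequality and a union bound finish the proof. $\square$

Let $Y_z'$ be the part of $Y_z$ coming from paths with $|R|\ge V/2$. For $|z|\le L_*$, (6) gives $v(B(z,2\rho))\le CN^{-\delta}\chi$. So by (11) and (12), whp
$$\sum_{|z|\le L_*}(Y_z-Y_z')=o(Z).\tag{24}$$
Tile $\mathbb Z^d$ by cubes $\mathcal C$ of side $\lceil\rho\rceil$, and put $X_{\mathcal C}=\log\sum_{z\in\mathcal C}Y'_z$. These variables have a common law. Each depends only on sites within distance $2\rho$ of its cube.

**Lemma 14.** There is $c>0$ such that, with $u=c\beta\rho^{d/2}/\sqrt{\log N}$, for all $y\in\mathbb R$,
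$$\mathbb P(X_{\mathcal C}\ge y+u)\ge c\,\mathbb P(X_{\mathcal C}\ge y)-N^{-2d}.$$

*Proof.* $X=X_{\mathcal C}$ is a convex function of $n\asymp\rho^d$ variables. Its partial derivatives are $\beta p_x$, where $p_x\in[0,1]$ are visit probabilities and $\sum p_x\ge V/2$. Fix $w$ so large that, except with probability $e^{-c\rho^d}$, at most $V/4$ of the variables exceed $w$.

Let $\epsilon=(n\log N)^{-1/2}$ and let $\omega'$ be an independent copy of $\omega$. Form $\tilde\omega$ by replacing each $\omega_x$ with $\max(\omega_x,\omega_x')$, independently with probability $\epsilon$. By convexity,
$$X(\tilde\omega)-X(\omega)\ge\beta\sum_{x:\,\omega_x\le w}p_x(\omega)I_x,$$
where $I_x$ indicates that $x$ is selected and $\omega'_x>w+1$. Given a non-exceptional $\omega$, the sum has mean at least $c\epsilon V\to\infty$ and variance at most its mean. Therefore
$$\mathbb P(X(\tilde\omega)\ge y+u)\ge\tfrac12\mathbb P(X\ge y)-e^{-c\rho^d}.$$

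The law of $\tilde\omega_x$ has density $1+\epsilon\psi$ with respect to that of $\omega_x$, where $|\psi|\le1$ and $\mathbb E\psi(\omega_x)=0$. The log-likelihood ratio at $\tilde\omega$ is at most $\epsilon\sum\psi(\tilde\omega_x)$, whose mean is at most $\epsilon^2n\le1$. By Hoeffding's inequality, it exceeds a large constant $C$ with probability at most $N^{-3d}$. Hence
$$\mathbb P(X(\tilde\omega)\ge y+u)\le e^C\,\mathbb P(X\ge y+u)+N^{-3d}.\qquad\square$$

Take $L=L_*/\log N$ and $L'=L_*/(\log N)^{3/4}$. Let $n\asymp(L/\rho)^d$ be the number of cubes meeting $B(0,L)$. Choose $y$ with
$$\mathbb P(X_{\mathcal C}>y)\le n^{-1}(\log N)^{-1/4}\le\mathbb P(X_{\mathcal C}\ge y).$$
Whp all these $n$ cubes have $X_{\mathcal C}\le y$. By (22) and (24),
$$\sum_{|z|\le L}Z(G_z)\le2ne^y+o(Z).$$
On the other hand, $B(0,L')$ contains $cn(\log N)^{d/4}$ cubes whose variables $X_{\mathcal C}$ are independent. By Lemma 14, whp one of them is at least $y+u$. Since $\kappa L'=o(u)$ and $u\ge N^c$, Lemma 13 gives $Z\ge e^{y+u/2}$.

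Thus $\mu^\omega(\bigcup_{|z|\le L}G_z)\to0$ in probability, which proves (c). $\square$

## 7. Proof of Theorem 3

Now $d\ge3$ and $\zeta>2/d$. Redefine $\delta=(\zeta-2/d)/4$, and put $\epsilon=N^{-\delta}$ and $\Delta=N^{2/d+\delta}$. Then $h\Delta=\hat h\epsilon^3$.

### 7.1 The homogeneous polymer

Call $(A,m)$ *admissible* if $|A|+m\le N$. Let $Q_m^A$ be the law of the $m$-step walk tilted by $e^{-h|R_m\setminus A|}$. Put $Q_m=Q_m^\emptyset$, so that $\mu^0=Q_N$. Under $Q_m^A$, given the first $t$ steps, the increments have law $Q_{m-t}^{A'}$ with $A'=(A\cup R_{t-1})-S_t$. This pair is again admissible. Let $\varphi(\vartheta)=d^{-1}\sum_i\cos\vartheta_i$.

**Proposition 15.** Uniformly in admissible $(A,m)$, $t\le m$ and $\vartheta$,
$$\big|Q_m^A[e^{i\vartheta\cdot S_t}]-\varphi(\vartheta)^t\big|\le C\epsilon\log N.$$

*Proof.* Let $O_m(F)=\#\{t\le m:S_t\in F\}$. We prove by induction on $n\le N$ that
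$$Q_m^A[O_m(F)]\le\Delta\quad\text{for admissible }(A,m)\text{ with }m\le n,\text{ and }|F|\le N+1.\tag{25}$$
This is trivial for $n=0$. Assume it for $n-1$. Conditioning on the first step gives the bound $2\Delta$ for all $m\le n$.

We now use Khas'minskii's argument. Order the times in $O_m(F)^j$ and condition successively to get $Q_m^A[O_m(F)^j]\le j!(2\Delta)^j$. Hence
$$Q_m^A\big[e^{O_m(F)/(4\Delta)}\big]\le2,\qquad m\le n.\tag{26}$$

*Decoupling.* Write $m=m_1+\dots+m_k\le n$, with $k$ bounded independently of $N$. Let $Q^\otimes$ be the law of the concatenation of independent paths with laws $Q_{m_i}$. Denote their ranges in the concatenated path by $R^{(i)}$. Then
$$\frac{dQ_m^A}{dQ^\otimes}=\frac{e^{hI}}{Q^\otimes[e^{hI}]},\qquad I=\sum_i\big|R^{(i)}\cap(A\cup R^{(1)}\cup\dots\cup R^{(i-1)})\big|.$$
Applying (26) block by block gives $Q^\otimes[e^{I/(4\Delta)}]\le2^k$. Since $h\Delta=\hat h\epsilon^3$, it follows that
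$$1\le Q^\otimes[e^{hI}]\le1+\epsilon,\qquad Q^\otimes[e^{hI};hI>\epsilon/2]\le e^{-1/\epsilon}.$$
So for every function $0\le f\le1$ of the path,
$$(1-\epsilon)Q^\otimes[f]\le Q_m^A[f]\le(1+\epsilon)Q^\otimes[f]+e^{-1/\epsilon}.\tag{27}$$

*Characteristic functions.* Put $\varphi_m=Q_m[e^{i\vartheta\cdot S_m}]$. This is real by symmetry, and $\varphi_1=\varphi$. Shifting $\vartheta$ by $(\pi,\dots,\pi)$ multiplies $\varphi_m$ by $(-1)^m$, so we may assume $\varphi\ge0$.

Let $w_m=1-\varphi^m+m/N$. For $m=m_1+m_2$ we have $w_{m_1}+\varphi^{m_1}w_{m_2}\le w_m$. Suppose that $|\varphi_{m_i}-\varphi^{m_i}|\le aw_{m_i}$ for $i=1,2$, with $a\le1$. Then $|\varphi_{m_1}\varphi_{m_2}-\varphi^m|\le aw_m$. Apply (27) to $f=(1-\cos\vartheta\cdot S_m)/2$:
$$|\varphi_m-\varphi_{m_1}\varphi_{m_2}|\le\epsilon(1-\varphi_{m_1}\varphi_{m_2})+2e^{-1/\epsilon}\le3\epsilon w_m.$$
Thus $|\varphi_m-\varphi^m|\le(a+3\epsilon)w_m$. Repeated halving gives
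$$|\varphi_m-\varphi^m|\le C\epsilon\log N,\qquad m\le n.\tag{28}$$

*Closing the induction.* Let $k=\lceil d/\delta\rceil$. Split $[0,t]$ into $k$ nearly equal blocks, and use $[t,m]$ as a last block. By (27), (28) and Fourier inversion,
$$Q_m^A(S_t=x)\le C\int_{[-\pi,\pi]^d}\big(|\varphi|^{\lfloor t/k\rfloor}+\sqrt\epsilon\big)^kd\vartheta+e^{-1/\epsilon}\le C(1+t)^{-d/2}.$$
Therefore
$$Q_m^A[O_m(F)]\le\sum_t\min\{1,CN(1+t)^{-d/2}\}\le CN^{2/d}\le\Delta.$$
No constant depends on $n$, so (25) holds up to $n=N$. The proposition now follows from (28), and from (27) with blocks of lengths $t$ and $m-t$. $\square$

We draw three consequences.

**Invariance principle.** Proposition 15 applies to increments conditionally on the past. This gives convergence of the finite-dimensional distributions under $\mu^0$. The truncation inequality for characteristic functions gives
$$Q_m^A(|S_t|_\infty\ge r/2)\le Ct/r^2+C\epsilon\log N.\tag{29}$$
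This bound also holds after stopping times, so Aldous's criterion gives tightness.

**The law $\mu^0$ satisfies (4).** For $t\le c_0r^2$ with $c_0$ small, the right side of (29) is at most $1/3$. Stopping at the first displacement of size $r$ gives $\frac23Q_m^A(\max_{u\le t}|S_u|_\infty\ge r)\le\frac13$.

**Hitting a point.** If $|x|\le L'=o(N)$, then
$$\mu^0(x\in R)\ge\exp(-CL'^2/N-C\log N).\tag{30}$$
To see this, note that by Proposition 15 there is $r_0$ with the following property. For $r\ge r_0$ and any unit vector $e$, the next $r^2$ steps have displacement within $r/2$ of $re$ with conditional probability at least $c$.

Steer towards $x$ by such moves, taking $r$ to be the integer part of the smaller of $N/(4L')$ and the current distance to $x$. Each move reduces the distance by at least $r/2$. So at most $C(L'^2/N+\log N)$ moves, of total duration at most $N/2$, bring the walk within $r_0$ of $x$. Finish with single steps, each of conditional probability at least $1/(4d)$ by (27).

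### 7.2 Adding the disorder

Put $L=\sqrt N$ in case (a) and $L=N^\xi$ in case (b). Set
$$\Theta=L^2/N,\qquad \ell=\lfloor N/L\rfloor,\qquad X=\max\{1,\ell n_\ell(R)/L\},$$
and use the notation of Section 2 with this $\ell$. We have $M_N\le CXL$. Also $\beta L^{d/\alpha}\le\hat\beta\Theta$, with equality in case (b). Lemma 6 gives
$$\mu^0(X\ge x)\le e^{-cx^2\Theta},\qquad x\ge C.\tag{31}$$
Since $\beta\ell^{d/\alpha}\le C\Theta^{1-d/\alpha}\le C$, (2) gives $\nu=o(\ell^{-2})$. Hence $\nu N=o(\Theta)$. The same holds with $2\beta$ in place of $\beta$.

Fix a small $\iota>0$. Apply Lemma 5 at the lengths $2^iL$ with $w=w_12^{i\iota/2}$, where $w_1$ is large. With probability as close to 1 as we wish, all paths satisfy
$$\beta H(R)\le C\beta L^{d/\alpha}X^{d/\alpha+\iota}\le CX^{2-\iota}\Theta.$$
The second inequality is clear if $d/\alpha<2$. If $d/\alpha\ge2$, we are in case (a), and it follows from $X\le C\sqrt N$ and $\gamma>d/\alpha-1+\iota$. On this $\mathcal H$-measurable event,
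$$\mathbb E[e^{j\beta\omega(R)}\mid\mathcal H]\le\exp(CX^{2-\iota}\Theta),\qquad j=1,2.\tag{32}$$

Choose $s$ with $2\alpha/d<s<\min(\alpha,2)$. For deterministic $q_x\geq 0$,
$$\mathbb E\Big|\sum_xq_x\omega_x\Big|^s\le C\sum_xq_x^s.\tag{33}$$
This is subadditivity if $s\le1$, and the von Bahr–Esseen inequality if $s>1$. Note also that $\beta N^{1/s}=o(\beta N^{d/(2\alpha)})=o(\Theta)$.

**Case (a).** Here $\Theta=1$. By (33), $\beta\omega(R)\to0$ in $\mathbb P\otimes\mu^0$-probability. By (31) and (32), the random variables $\mu^0[e^{2\beta\omega(R)}]$ are tight. Cauchy–Schwarz then gives $\mu^0|e^{\beta\omega(R)}-1|\to0$ in probability. Hence $\|\mu^\omega-\mu^0\|_{TV}\to0$.

**Case (b).** Here $\alpha>d/2$, $s>1$ and $\Theta\ge N^c$. We first show that, with probability as close to 1 as we wish,
$$Z/Z^0=\mu^0[e^{\beta\omega(R)}]\ge e^{c_2\Theta}\quad\text{for some constant }c_2>0.\tag{34}$$
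For each $x$, let $q_y=\mu^0(y\in R\mid x\in R)$. Jensen's inequality gives
$$\log(Z/Z^0)\ge\log\mu^0(x\in R)+\beta\omega_x+\beta\sum_{y\ne x}q_y\omega_y.\tag{35}$$
The last term is independent of $\omega_x$. Since $\sum q_y^s\le N+1$, (33) shows that it is $o(\Theta)$ in probability, uniformly in $x$.

Choose $w>0$ small. For every fixed $a>0$, some $x\in B(0,aL)$ has $\omega_x>w(aL)^{d/\alpha}$, with limiting probability $1-e^{-cw^{-\alpha}}$. The expected number of such $x$ is bounded. So by independence and a union bound, whp the last term of (35) is $o(\Theta)$ for all of them. By (30),
$$\log(Z/Z^0)\ge\big(\hat\beta wa^{d/\alpha}-Ca^2-o(1)\big)\Theta.$$
Since $d/\alpha<2$, a small $a$ gives (34).

By (31), (32) and (34), for a large constant $x_0$ the event $X>x_0$ has vanishing $\mu^\omega$-probability, outside a set of environments of arbitrarily small probability. This gives tightness of $M_N/L$ from above.

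For tightness from below, fix a small $b>0$. Except with probability $Cb^{d/2}$, we have $|\omega_x|\le(\sqrt b\,L)^{d/\alpha}$ on $B(0,bL)$. Apply (3) at length $x_0L$ with $t=(\sqrt b\,L)^{d/\alpha}$. With probability close to 1, every path with $X\le x_0$ and $M_N\le bL$ satisfies
$$\beta H(R)\le Cb^{(d/\alpha-1)/2}\Theta,$$
with $C$ independent of $b$. For small $b$ this is at most $c_2\Theta/2$. Given $\mathcal H$, these paths then contribute at most $e^{c_2\Theta/2+o(\Theta)}$ in expectation to $Z/Z^0$. By (34) they are negligible. This proves (b). $\square$
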